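\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\oq{\mathcal{O}_q}
\def\ca{\mathcal{A}}
\def\cn{\mathcal{N}}
\def\cl{\mathcal{L}}
\def\bb{\mathbf{B}}
\def\ff{\mathbf{f}}
\def\fp{\mathfrak{p}}
\def\str{\operatorname{str}}
\def\ord{\operatorname{ord}}
\def\supp{\operatorname{supp}}
\def\rank{\operatorname{rank}}
\def\Ext{\operatorname{Ext}}
\def\spn{\operatorname{span}}
\def\ol{\overline}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}

\title{Primitive factors of quantum $SL_n$\\ are maximal orders}
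\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each prime factor of the quantised coordinate ring $\oq(G)$ of a simple group quantises a Poisson subvariety of $G$, and the primitive factors quantise the closures of symplectic leaves. For $q$ not a root of unity, we show that a prime factor is a maximal order exactly when this subvariety is normal. We then prove that all primitive factors of $\oq(SL_n)$ are Cohen-Macaulay maximal orders, while in every other type some primitive factor is not a maximal order. The proofs rest on an embedding in a quantum torus under which the dual canonical basis records orders of vanishing along the boundary of a double Bruhat cell.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$, and let $q$ be a nonzero complex number that is not a root of unity. The quantised coordinate ring $\oq(G)$ is a noetherian domain whose prime ideals reflect the standard Poisson structure on $G$. The work of Hodges and Levasseur, Joseph and Yakimov \cite{hl,hlt,jo,yak} attaches to each prime ideal $P$ an irreducible Poisson subvariety $Y_P$ of $G$. When $P$ is primitive, $Y_P$ is the closure of a symplectic leaf. (We recall the details in Section~\ref{sec-def}.) One would like to know how much of the geometry of $Y_P$ is inherited by $\oq(G)/P$. The first property to ask about is normality, whose counterpart in ring theory is the property of being a maximal order.

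Lenagan and Rigal established this property for quantum determinantal rings \cite{lr1}, for quantum Schubert varieties in the grassmannian \cite{lr2}, and for generalised quantum determinantal rings \cite{lr3}. Rigal and Zadunaisky \cite{rz2} used toric degenerations to show that quantum Schubert varieties in all flag varieties are AS-Cohen-Macaulay. All of these rings are defined by torus-invariant ideals, and the varieties that they quantise were already known to be normal and Cohen-Macaulay. Primitive ideals are usually not torus-invariant, and much less is known about them. Goodearl and Lenagan \cite{gl} found generators for the primitive ideals of $\oq(SL_3)$ and deduced that the primitive factors are Cohen-Macaulay. We know of no such result for $SL_n$ in general, even for the classical leaf closures.

In this paper we treat all prime ideals. We prove the following.
\begin{itemize}
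\item The ring $\oq(G)/P$ is a maximal order if and only if $Y_P$ is normal. In all cases it has a finite normalisation (Theorem~\ref{thm-transfer}).
\item If $P$ is primitive, then this normalisation is Cohen-Macaulay (Theorem~\ref{thm-cm}).
\item Every primitive factor of $\oq(SL_n)$ is a Cohen-Macaulay maximal order, and every leaf closure in $SL_n$ is normal and Cohen-Macaulay. If $G$ is not of type $A$, then some primitive factor is not a maximal order and some leaf closure is not normal (Theorem~\ref{thm-main}).
\end{itemize}
The last statement parallels the results of Kraft and Procesi \cite{kp1,kp2}: closures of conjugacy classes of matrices are normal, but this can fail for the other classical groups.

Our main tool is the Feigin homomorphism \cite{ber}. It is known that its leading exponents on the dual canonical basis are the string parameters; this underlies the toric degenerations of Caldero \cite{cal}, see also \cite{kav,fn}. We show that the order of vanishing in each separate variable can also be read off from the basis, and that it is a homogeneous function of the string parameters. For a primitive ideal, the maximal order property then becomes the question of whether a system of inequalities given by coroots has an integral solution whenever it has a rational one. In type $A$, rounding down provides such a solution.

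\section{Basic definitions}\label{sec-def}

Let $X$ be the weight lattice of $G$, with dominant weights $X^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, for $1\le i\le r$. Set $\rho=\sum\omega_i$, and let $W$ be the Weyl group. For the quantised enveloping algebra $U$ we follow Lusztig \cite{lus}, so that
\[
\Delta(E_i)=E_i\otimes1+\wt K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes \wt K_i^{-1}+1\otimes F_i .
\]
Modules and bases are constructed over $\ca=\Z[v^{\pm1}]$, and $v$ is then specialised to $q$. Write $A=\oq(G)$ for the algebra of matrix coefficients of the finite dimensional modules of type~1. It is convenient to allow $q=1$ as well, when $A=\C[G]$; see \cite{lus2}. We call this the \emph{classical case}, and the case where $q$ is not a root of unity the \emph{quantum case}. Statements apply to both unless we say otherwise.

For $\lambda,\mu\in X^+$, let $V(\lambda)$ be the simple module with highest weight vector $\eta_\lambda$ of weight $\lambda$, and let $V^-(\mu)$ be the simple module with lowest weight vector $\xi_\mu$ of weight $-\mu$. The module $V^-(\mu)\otimes V(\lambda)$ is generated by $\xi_\mu\otimes\eta_\lambda$. It is universal among finite dimensional modules with a vector of weight $\lambda-\mu$ that is killed by $F_i^{(a)}$ for $a>\la\lambda,\alpha_i^\vee\ra$ and by $E_i^{(a)}$ for $a>\la\mu,\alpha_i^\vee\ra$ \cite[23.3]{lus}. Taking matrix coefficients at this generator identifies the dual module with a subspace $A(\lambda,\mu)$ of $A$. The universal property gives
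\[
A(\lambda,\mu)A(\lambda',\mu')\subseteq A(\lambda+\lambda',\mu+\mu'),\qquad A(\lambda,\mu)\subseteq A(\lambda+\nu,\mu+\nu)\quad(\nu\in X^+).
\]
It also gives $A=\bigoplus_{\zeta\in X}A_\zeta$, where $A_\zeta$ is the union of the $A(\lambda,\mu)$ with $\lambda-\mu=\zeta$.

Let $u,w\in W$. Denote by $\eta_{u\lambda}$ and $\xi_{w\mu}$ the canonical basis vectors of weights $u\lambda$ and $-w\mu$. The Demazure modules are $V_u(\lambda)=U^+\eta_{u\lambda}$ and $V_w^-(\mu)=U^-\xi_{w\mu}$. Joseph's ideal $J_{u,w}$ is the sum of the annihilators in $A(\lambda,\mu)$ of the subspaces $V_w^-(\mu)\otimes V_u(\lambda)$. Set
\[
R=A/J_{u,w}.
\]
Let $c^+_\lambda\in A(\lambda,0)$ and $c^-_\mu\in A(0,\mu)$ be the weight vectors dual to $\eta_{u\lambda}$ and $\xi_{w\mu}$. In $R$, they commute up to powers of $q$ with every matrix coefficient of weight vectors \cite[Chapter 9]{jo}. Put $c=c_\rho^+c_\rho^-$ and $R_c=R[c^{-1}]$. Up to scalars, $c^\pm_\lambda$ is multiplicative in $\lambda$, and so it is defined in $R_c$ for all $\lambda\in X$.

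Let $\supp$ be the set of $i$ such that $s_i$ occurs in $u$ or in $w$, and let
\[
L=\{l\in X\mid ul=wl\}.
\]
Then $L=L_{\rm red}\oplus\bigoplus_{i\notin\supp}\Z\omega_i$, where $L_{\rm red}=L\cap\sum_{i\in\supp}\Z\omega_i$. Parts (i) and (iii) of the next theorem are \cite[Theorem 10.3.4]{jo} and \cite[Theorem 4.15]{hlt}, and part (ii) is the first theorem of \cite{yak}.

\begin{theorem}\label{thm-joseph}
In the quantum case, the following hold.

(i) For each prime ideal $P$ of $A$, there is exactly one pair $(u,w)$ such that $J_{u,w}\subseteq P$ and $c\notin P$.

(ii) The centre of $R_c$ is the Laurent polynomial ring in the elements $c_l^+(c_l^-)^{-1}$, for $l$ in a basis of $L_{\rm red}$, and the elements $c^+_{\omega_i}$, for $i\notin\supp$.

(iii) The map $\fp\mapsto\fp R_c$ is a bijection from the prime ideals of the centre to those of $R_c$. The contraction $P$ of $\fp R_c$ to $A$ is primitive if and only if $\fp$ is maximal.
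\end{theorem}

In the classical case, $R_c$ is the coordinate ring of the double Bruhat cell $G^{u,w}=\mathcal B_+u\mathcal B_+\cap\mathcal B_-w\mathcal B_-$, which is smooth \cite{fz}, and $R$ is the coordinate ring of its closure. The elements listed in (ii) define a morphism $\pi$ from $G^{u,w}$ to a torus. Its fibres are the symplectic leaves in $G^{u,w}$, and have dimension $\ell(u)+\ell(w)+r-\rank L$; see \cite[Theorem 2.3]{kz} and \cite[Section 4]{yak}. The map $\pi$ is equivariant for right multiplication by the maximal torus of $G$, which acts transitively on the target. Hence $\pi$ is smooth.

\begin{definition}
If the prime ideal $P$ corresponds to $(u,w,\fp)$, then $Y_P$ is the closure in $G$ of $\pi^{-1}(V(\fp))$.
\end{definition}

Rescaling the generators in (ii) only translates $Y_P$ by an element of the maximal torus.

A noetherian domain $B$ is a \emph{maximal order} if, for each nonzero ideal $I$, the subrings $O_l(I)=\{y\mid yI\subseteq I\}$ and $O_r(I)=\{y\mid Iy\subseteq I\}$ of its division ring of fractions both equal $B$ \cite[5.1.4]{mr}. We call a finitely generated $A$-module $M$ \emph{Cohen-Macaulay of codimension $e$} if $\Ext^i_A(M,A)=0$ for $i\ne e$. As $A$ has finite global dimension \cite{gz}, a nonzero such module has projective dimension $e$. A ring that is finite over $A$ is called Cohen-Macaulay if it is so as a left and as a right $A$-module. For commutative domains and $q=1$ this is the usual notion.

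\section{A basis adapted to the boundary}\label{sec-basis}

Fix reduced words $u=s_{i_1}\cdots s_{i_m}$ and $w=s_{j_1}\cdots s_{j_{m'}}$, and put $\ell=m'+m$. The aim of this section is to embed $R$ in a quantum torus, and to find a basis of $R$ that is compatible with $\ell$ valuations on that torus and with multiplication by the $c^\pm_\lambda$.

Let $\ff$ be Lusztig's algebra over $\Q(v)$, with generators $\theta_i$, skew derivations ${}_ir$ and $r_i$, isomorphisms $y\mapsto y^\pm$ onto $U^\pm$, and canonical basis $\bb$. Write $\tilde f_i$ and $\varepsilon_i$ for the crystal structure on $\bb$, and $\tilde f_i^*$ and $\varepsilon_i^*$ for its right-handed version. We use the following two facts, and their right-handed versions.
\begin{itemize}
\item[(a)] The space $\theta_i^k\ff$ is spanned by the $b\in\bb$ with $\varepsilon_i(b)\ge k$. If $\varepsilon_i(b)=0$, then $\theta_i^{(k)}b-\tilde f_i^kb$ is an $\ca$-linear combination of elements $b'$ with $\varepsilon_i(b')>k$ \cite[14.3.2]{lus}.
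\item[(b)] For each $p\ge1$, there is a map $b\mapsto b^{[p]}$ on $\bb$ that fixes $1$ and satisfies $(\tilde f_ib)^{[p]}=\tilde f_i^{\,p}(b^{[p]})$ and $\varepsilon_i(b^{[p]})=p\,\varepsilon_i(b)$ \cite{ka2}. It multiplies Lusztig's PBW coordinates by $p$ (see \cite{bz}), so the same map serves for the right-handed structure.
\end{itemize}

The first lemma is a variant of Kashiwara's argument for Demazure modules \cite{ka1}.

\begin{lemma}\label{lem-kash}
Let $S\subseteq\bb$, and suppose that the span of $S$ is stable under ${}_ir$. Set $S'=\bigcup_{k\ge0}\tilde f_i^kS$ and $S_0=\{b\in S\mid\varepsilon_i(b)=0\}$. Then $S'=\bigcup_{k\geq 0}\tilde f_i^kS_0$ and $\sum_k\theta_i^{(k)}\ca S=\ca S'$.
\end{lemma}

\begin{proof}
Put $M_\ca=\sum_k\theta_i^{(k)}\ca S$, and let $M$ be its $\Q(v)$-span. Then $M$ is stable under ${}_ir$ and under left multiplication by $\theta_i$. So $M=\bigoplus_k\theta_i^{(k)}(M\cap\ker{}_ir)$, and $M$ is stable under the Kashiwara operators for $i$ \cite[Chapter 16]{lus}. The space $M\cap\ker{}_ir$ is isomorphic to the image of $M$ in $\ff/\theta_i\ff$, which has basis $S_0$ by (a). In each degree, the dimension of $M$ is therefore the number of elements $\tilde f_i^kb_0$ with $b_0\in S_0$.

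Let $\cl$ be the crystal lattice of $\ff$ at $v=\infty$. The image of $M\cap\cl$ in $\cl/v^{-1}\cl$ contains $S'$. Counting dimensions shows that $S'$ is a basis of this image and that $S'=\bigcup\tilde f_i^kS_0$.

Let $b=\tilde f_i^kb_0$ with $b_0\in S_0$. We show that $b\in M_\ca$, by descending induction on $k$ in a fixed degree. By (a) and the inductive hypothesis, subtracting elements of $M_\ca$ from $\theta_i^{(k)}b_0$ leaves
\[
y=b+\sum_{b'\notin S'}a_{b'}b'\in M_\ca,
\]
where the $a_{b'}\in\ca$ are bar-invariant. Suppose that they are not all zero, and let $e\ge0$ be the highest power of $v$ that occurs in them. Then $v^{-e}y$ lies in $M\cap\cl$, and its image involves some $b'\notin S'$, a contradiction. Hence $\ca S'\subseteq M_\ca$. Now $S'$ is a basis of $M$, and $M_\ca\subseteq M\cap\ca\bb=\ca S'$.
\end{proof}

For $a\in\N^m$, write $\theta^{(a)}=\theta_{i_1}^{(a_1)}\cdots\theta_{i_m}^{(a_m)}$. Let $\cn_u$ be the $\ca$-span of these monomials, and let $\cn_u(k,e)$ be the $\ca$-span of those with $a_k\le e$. The \emph{string parameter} $\str(b)\in\N^m$ of $b\in\bb$ is defined as usual: its first entry is $\varepsilon_{i_1}(b)$, and one continues with the element $b_0$ such that $b=\tilde f_{i_1}^{\,\varepsilon_{i_1}(b)}b_0$ and the rest of the word.

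\begin{lemma}\label{lem-box}
(i) The modules $\cn_u$ and $\cn_u(k,e)$ are stable under all ${}_ir$ and $r_i$, and are spanned by subsets $\bb_u$ and $\bb_u(k,e)$ of $\bb$.

(ii) The map $\str$ is injective on $\bb_u$. For $b\in\bb_u$, the lexicographically largest $a$ such that $b$ occurs in $\theta^{(a)}$ is $\str(b)$, and the coefficient is then $1$.

(iii) If $b\in\bb_u(k,e)$, then $b^{[p]}\in\bb_u(k,pe)$ and $\str(b^{[p]})=p\str(b)$.
\end{lemma}

\begin{proof}
(i) Start with the span of the $\theta_{i_k}^{(a)}$ for $a\le e$. Multiply on the right by the divided powers of $\theta_{i_{k+1}},\dots,\theta_{i_m}$ in turn, and then on the left by those of $\theta_{i_{k-1}},\dots,\theta_{i_1}$. Each module obtained along the way is stable under the derivations, since these only lower exponents. So Lemma~\ref{lem-kash}, or its right-handed version, applies at each step. The module $\cn_u$ is treated in the same way.

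(ii) By Lemma~\ref{lem-kash}, $b=\tilde f_{i_1}^{\,k}b_0$, where $k=\varepsilon_{i_1}(b)$ and $b_0\in\bb_{s_{i_1}u}$. By (a), if $b$ occurs in $\theta_{i_1}^{(a_1)}y$ then $a_1\le k$, and for $a_1=k$ its coefficient is that of $b_0$ in $y$. Now use induction on $m$.

(iii) By the proof of (i), $\bb_u(k,e)$ consists of the elements obtained from the $\tilde f_{i_k}^{\,a}1$ with $a\le e$ by applying powers of $\tilde f^*_{i_{k+1}},\dots,\tilde f^*_{i_m}$ and then powers of $\tilde f_{i_{k-1}},\dots,\tilde f_{i_1}$. The claims follow from (b).
\end{proof}

For $b\in\bb_u$, let $d^u_k(b)$ be the least $e$ with $b\in\bb_u(k,e)$. We use the same notation for $w$.

Next, we recall Lusztig's basis of $V^-(\mu)\otimes V(\lambda)$ \cite[24.3.3]{lus}. Let $\bb(\lambda)$ be the set of $b\in\bb$ with $b^-\eta_\lambda\ne0$. Let $\Psi$ be the involution obtained by composing the bar involutions of the two factors with the quasi-$R$-matrix, which lies in a completion of $U^-\otimes U^+$. For $b'\in\bb(\mu)$ and $b\in\bb(\lambda)$, there is a unique $\Psi$-fixed element $b'\diamond b$ that differs from $b'^+\xi_\mu\otimes b^-\eta_\lambda$ by a $v^{-1}\Z[v^{-1}]$-linear combination of such tensors. The tensors in this difference have smaller degree in both factors, where degrees are measured in $\ff$. The construction \cite[24.2.1]{lus} can be carried out inside any $\Psi$-stable subspace spanned by such tensors, so uniqueness gives the following.
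\begin{itemize}
\item[(c)] Suppose that $M'\subseteq V^-(\mu)$ is $U^-$-stable, that $M\subseteq V(\lambda)$ is $U^+$-stable, and that both are spanned by canonical basis vectors. Then $M'\otimes M$ is spanned by the $b'\diamond b$ with $b'^+\xi_\mu\in M'$ and $b^-\eta_\lambda\in M$.
\end{itemize}
By \cite[25.2.1]{lus}, the element of $A(\lambda,\mu)$ dual to $b'\diamond b$ depends only on $b'$, $b$ and $\zeta=\lambda-\mu$. We denote it by $x(b',b,\zeta)$. These elements, for $b',b\in\bb$ and $\zeta\in X$, form a basis of $A$.

Set $\Lambda=\Z^\ell\times X$. For $\gamma=(a',a,\zeta)$ with $a'\in\N^{m'}$ and $a\in\N^m$, put
\[
y_\gamma=E_{j_1}^{(a'_1)}\cdots E_{j_{m'}}^{(a'_{m'})}F_{i_1}^{(a_1)}\cdots F_{i_m}^{(a_m)}1_\zeta,
\]
where $1_\zeta$ is the projection onto the weight $\zeta$. The formulas for coproducts of divided powers \cite[3.1.5]{lus} show that $\Delta(y_\gamma)=\sum_{\gamma'+\gamma''=\gamma}q^{\omega(\gamma',\gamma'')}y_{\gamma'}\otimes y_{\gamma''}$, for some bilinear form $\omega:\Lambda\times\Lambda\to\Z$. Let $T$ be the quantum torus with basis $T^\gamma$, for $\gamma\in\Lambda$, and product $T^\gamma T^{\gamma'}=q^{\omega(\gamma,\gamma')}T^{\gamma+\gamma'}$. Then
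\[
\Phi:A\longrightarrow T,\qquad \Phi(f)=\sum_\gamma f(y_\gamma)T^\gamma,
\]
is an algebra homomorphism. It is a two-sided form of the Feigin homomorphism. For $1\le k\le\ell$, let $\ord_k$ be the valuation on $T$ that takes the least $k$th coordinate of an exponent that occurs.

Order $\Q^\ell$ by declaring that $e\succ e'$ if $e$ has the \emph{smaller} sum of coordinates, or if the sums agree and $e$ is lexicographically larger. We use the same symbol to compare elements of $\Lambda$ with the same $X$-coordinate.

For $b'\in\bb_w$, $b\in\bb_u$ and $\zeta\in X$, put $\gamma=(\str b',\str b,\zeta)$, and let $x_\gamma$ be the image of $x(b',b,\zeta)$ in $R$. Let $\Gamma\subseteq\Lambda$ be the set of these $\gamma$, and define
\[
d(\gamma)=(d_1(\gamma),\dots,d_\ell(\gamma))=\big(d^w_1(b'),\dots,d^w_{m'}(b'),d^u_1(b),\dots,d^u_m(b)\big).
\]
Neither $\Gamma$ nor $d$ depends on $q$.

\begin{proposition}\label{prop-basis}
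(i) The kernel of $\Phi$ is $J_{u,w}$, and the $x_\gamma$ with $\gamma\in\Gamma$ form a basis of $R$.

(ii) $\Phi(x_\gamma)\in T^\gamma+\spn\{T^{\gamma'}\mid\gamma'\prec\gamma\}$.

(iii) $\ord_k\Phi\big(\sum a_\gamma x_\gamma\big)=\min\{d_k(\gamma)\mid a_\gamma\ne0\}$.

(iv) $d(p\gamma)=p\,d(\gamma)$ for $p\geq1$.
\end{proposition}

\begin{proof}
Let $\cn\subseteq\cn_u$ and $\cn'\subseteq\cn_w$ be among the modules of Lemma~\ref{lem-box}, and set $M=\cn^-\eta_\lambda$ and $M'=\cn'^+\xi_\mu$. Stability under the derivations and \cite[3.1.6]{lus} show that $M$ and $M'$ satisfy the hypotheses of (c). For $\cn=\cn_u$ and $\cn'=\cn_w$, they are the Demazure modules \cite{ka1}.

Let $\gamma=(a',a,\lambda-\mu)$, where $\theta^{(a')}$ and $\theta^{(a)}$ are among the defining monomials of $\cn'$ and $\cn$. The coproduct formula gives
\begin{equation}\label{eq-tri}
y_\gamma(\xi_\mu\otimes\eta_\lambda)=\theta^{(a')+}\xi_\mu\otimes\theta^{(a)-}\eta_\lambda+(\text{terms of $M'\otimes M$ of smaller degree}).
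\end{equation}
By induction on the degree, these vectors span $M'\otimes M$ over $\ca$. So, after specialising $v$, an element of $A(\lambda,\mu)$ vanishes on all these $y_\gamma$ if and only if it annihilates $M'\otimes M$. By (c), this happens if and only if it involves no $x(b',b,\lambda-\mu)$ with $b'\in\cn'$ and $b\in\cn$. Taking $\cn=\cn_u$ and $\cn'=\cn_w$ proves (i), and bounding one of the exponents proves (iii).

By \eqref{eq-tri} and the triangularity of Lusztig's basis, $x(b',b,\zeta)$ vanishes on $y_{(a',a,\zeta)}$ if the sum of the entries of $(a',a)$ is less than the total degree of $b'$ and $b$. When the two are equal, its value is the coefficient of $b'$ in $\theta^{(a')}$ times that of $b$ in $\theta^{(a)}$. So (ii) follows from Lemma~\ref{lem-box}(ii).

Lemma~\ref{lem-box}(iii) gives $d_k(p\gamma)\le p\,d_k(\gamma)$. By (ii), $x_{p\gamma}$ occurs in $x_\gamma^p$, so (iii) gives the opposite inequality.
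\end{proof}

\begin{example}
Take $G=SL_3$, $q=1$, $u=s_1s_2s_1$ and $w=1$, and ignore the $X$-coordinate. Then $\Phi$ evaluates functions at $\exp(t_1F_1)\exp(t_2F_2)\exp(t_3F_1)$. The basis consists of the polynomials
\[
(t_1+t_3)^i(t_1t_2)^j(t_2t_3)^k\quad\text{and}\quad t_2^i(t_1t_2)^j(t_2t_3)^k .
\]
The leading exponents are the $a$ with $a_1\ge0$ and $a_2\ge a_3\ge0$, and
\[
d(a)=(\min\{a_1,a_2-a_3\},\,a_2,\,a_3).
\]
So $d$ is homogeneous, but it need not be additive.
\end{example}

Define positive roots by $\beta_k=s_{j_{m'}}\cdots s_{j_{k+1}}\alpha_{j_k}$ for $1\le k\le m'$, and $\beta_{m'+k}=s_{i_m}\cdots s_{i_{k+1}}\alpha_{i_k}$ for $1\le k\le m$. For $\lambda,\mu\in X$, set
\[
\kappa(\lambda,\mu)=\big(\la\mu,\beta_1^\vee\ra,\dots,\la\mu,\beta_{m'}^\vee\ra,\la\lambda,\beta_{m'+1}^\vee\ra,\dots,\la\lambda,\beta_\ell^\vee\ra,\ \lambda-\mu\big)\in\Lambda .
\]
The one-sided version of the next lemma is due to Kimura \cite{kim}; see also \cite{ko}.

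\begin{lemma}\label{lem-c}
Let $\nu\in X^+$. Then $\Phi(c_\nu^+)=T^{\kappa(\nu,0)}$ and $\Phi(c_\nu^-)=T^{\kappa(0,\nu)}$. Moreover, $x_\gamma c_\nu^+=x_{\gamma+\kappa(\nu,0)}$ and $c_\nu^-x_\gamma=x_{\gamma+\kappa(0,\nu)}$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We deal with $c_\nu^+$. For $c_\nu^-$, exchange the $E_i$ with the $F_i$ and reverse the order of the tensor factors.

All weights of $V_u(\nu)$ are $\ge u\nu$, so $c^+_\nu(y_\gamma)=0$ unless $a'=0$. Let $u'=s_{i_1}u$. The only weight of $V_{u'}(\nu)$ in $u\nu+\Z\alpha_{i_1}$ is $u'\nu$, so $c^+_\nu(y_\gamma)\ne0$ also forces $a_1=\la u'\nu,\alpha_{i_1}^\vee\ra$. Induction on $m$ gives the first claim.

Now work over $\ca$. Let $\chi:V(\lambda+\nu)\to V(\lambda)\otimes V(\nu)$ be the homomorphism that sends $\eta_{\lambda+\nu}$ to $\eta_\lambda\otimes\eta_\nu$. Its matrix in the canonical bases has entries in $\Z[v^{-1}]$, and modulo $v^{-1}$ it sends distinct basis vectors to distinct tensors of basis vectors \cite[25.1.2, 27.1.7, 27.3.2]{lus}. It sends $\eta_{u(\lambda+\nu)}$ to $\eta_{u\lambda}\otimes\eta_{u\nu}$. Taking the coefficient of $\eta_{u\nu}$ in the second factor gives a map
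\[
\varphi:V_u(\lambda+\nu)\longrightarrow V_u(\lambda).
\]
This map is $U^+$-linear, because $\Delta(E_i)=E_i\otimes1+\wt K_i\otimes E_i$ and the weight $u\nu$ does not occur in $E_iV_u(\nu)$. It takes $\eta_{u(\lambda+\nu)}$ to $\eta_{u\lambda}$, so it is surjective and commutes with the bar involutions. Its matrix entries are therefore bar-invariant elements of $\Z[v^{-1}]$, that is, integers. Consequently, $\varphi$ maps a subset of the canonical basis bijectively onto the canonical basis of $V_u(\lambda)$, and kills the other basis vectors.

The map $1\otimes\varphi$ on $V^-_w(\mu)\otimes V_u(\lambda+\nu)$ commutes with $\Psi$. By uniqueness, it has the same effect on the elements $b'\diamond b$. Its transpose is right multiplication by $c_\nu^+$ in $R$. Hence $x_\gamma c_\nu^+$ is a basis element, and its label can be read off from Proposition~\ref{prop-basis}(ii).
\end{proof}

Put $\Gamma_c=\Gamma+\kappa(X\times X)=\Gamma+\Z\kappa(\rho,\rho)$. By Lemma~\ref{lem-c}, the products $x_\gamma c^{-p}$ give a basis $x_\gamma$ of $R_c$, indexed by $\Gamma_c$ and well defined up to nonzero scalars. Multiplication by $c_\lambda^+c_\mu^-$ on either side translates its labels by $\kappa(\lambda,\mu)$. Extend $d$ to $\Gamma_c$ by $d_k(\gamma)=\ord_k\Phi(x_\gamma)$. Parts (ii), (iii) and (iv) of Proposition~\ref{prop-basis} remain true, up to a scalar in (ii), and
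\begin{equation}\label{eq-shift}
d_k(\gamma+\kappa(\lambda,\mu))=d_k(\gamma)+
\begin{cases}\la\mu,\beta_k^\vee\ra&(k\le m'),\\ \la\lambda,\beta_k^\vee\ra&(k>m').\end{cases}
\end{equation}
Parts (ii) and (iii) give the multiplication rule
\begin{equation}\label{eq-mult}
x_\gamma x_{\gamma'}\in\C^*x_{\gamma+\gamma'}+\spn\{x_{\gamma''}\mid\gamma''\prec\gamma+\gamma'\},
\end{equation}
in which every $x_{\gamma''}$ that occurs, including $x_{\gamma+\gamma'}$, satisfies $d(\gamma'')\ge d(\gamma)+d(\gamma')$. Inequalities between vectors are understood coordinatewise.

We also need to keep track of the spaces $A(\lambda,\mu)$. Let $\wt\Lambda=\Z^\ell\times X\times X$. For $\wt\gamma=(e,\lambda,\mu)\in\wt\Lambda$, write $\gamma=(e,\lambda-\mu)\in\Lambda$. Set
\[
\wt\Gamma=\{(\str b',\str b,\lambda,\mu)\mid \lambda,\mu\in X^+,\ b'\in\bb_w\cap\bb(\mu),\ b\in\bb_u\cap\bb(\lambda)\}.
\]
Let $\wt\kappa(\lambda,\mu)$ be the lift of $\kappa(\lambda,\mu)$ with last coordinates $(\lambda,\mu)$, and put $\wt\Gamma_c=\wt\Gamma+\wt\kappa(X\times X)$.

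By the theory of string cones \cite{lit,bz,cal}, each of $\Gamma$ and $\wt\Gamma$ is the set of all lattice points in a rational polyhedral cone of full dimension. The same is then true of $\Gamma_c$ and $\wt\Gamma_c$.

\begin{lemma}\label{lem-normal}
An element $\wt\gamma=(e,\lambda,\mu)$ of $\wt\Gamma_c$ belongs to $\wt\Gamma$ if and only if $\lambda$ and $\mu$ are dominant and $d(\gamma)\ge0$. An element $\gamma$ of $\Gamma_c$ belongs to $\Gamma$ if and only if $d(\gamma)\ge0$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. The second statement follows from the first, since we may lift $\gamma$ to $\wt\Gamma_c$ and add $(0,\nu,\nu)$ for a large $\nu\in X^+$. The first does not involve $q$, and it splits into a statement about $u$ and a similar one about $w$. So we may take $q=1$, $w=1$ and $\mu=0$.

Then $x_\gamma$ is a rational section of the line bundle of weight $\lambda$ on the Schubert variety $\Omega_u$. It is regular on the open cell, since $c_\rho^+$ has no zeros there. As $d(\gamma)\ge0$, its pull-back along the map
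\[
\C^m\longrightarrow\Omega_u,\qquad t\mapsto\exp(t_1F_{i_1})\cdots\exp(t_mF_{i_m})\mathcal B_+,
\]
is a polynomial. Each divisor in the complement of the open cell is obtained by deleting a letter $s_{i_k}$ from the word for $u$, leaving a reduced word, and is dominated by the hyperplane $t_k=0$. The variety $\Omega_u$ is normal \cite[Chapter 3]{bk}. So $x_\gamma$ has no pole along these divisors, and is a regular section. As $\lambda$ is dominant, every regular section comes from $V(\lambda)^*=A(\lambda,0)$, again by \cite[Chapter 3]{bk}. Thus $\wt\gamma\in\wt\Gamma$.
\end{proof}

\section{Normalisations of prime factors}\label{sec-norm}

Let $\Lambda_0\subseteq\Gamma_c$ be the group generated by the $\kappa(l,-l)$ with $l\in L_{\rm red}$ and the $\kappa(\omega_i,0)$ with $i\notin\supp$. The generators in Theorem~\ref{thm-joseph}(ii) identify the Laurent polynomial ring described there with the group algebra $\C[\Lambda_0]$. We write $z^\sigma$ for the monomial corresponding to $\sigma\in\Lambda_0$. Then
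\[
z^\sigma x_\gamma\in\C^*x_{\sigma+\gamma},\qquad d(\sigma+\gamma)=d(\sigma)+d(\gamma).
\]

The group $\Lambda_0$ is a direct summand of $\Lambda$. Indeed, $\kappa(\omega_i,0)=\frac12\kappa(\omega_i,-\omega_i)$ for $i\notin\supp$, so the rational span of $\Lambda_0$ consists of the $\kappa(l,-l)$ with $l\in L_\Q$. The $\beta_k^\vee$ generate the same lattice as the $\alpha_i^\vee$ with $i\in\supp$. So if $\kappa(l,-l)\in\Lambda$, then $\la l,\alpha_i^\vee\ra\in\Z$ for $i\in\supp$, and $2l\in X$. This says that $\kappa(l,-l)\in\Lambda_0$.

Choose a complement $\Lambda'$ to $\Lambda_0$, and put $\Gamma'=\Gamma_c\cap\Lambda'$. Then $\Gamma_c=\Lambda_0\oplus\Gamma'$, and $\Gamma'$ is a normal affine semigroup.

Fix a prime ideal $\fp$ of $\C[\Lambda_0]$. Let $Z=\C[\Lambda_0]/\fp$, with field of fractions $K$, and set
\[
B_c=R_c/\fp R_c=\bigoplus_{\gamma\in\Gamma'}Zx_\gamma,\qquad B_K=K\otimes_ZB_c=\bigoplus_{\gamma\in\Gamma'}Kx_\gamma .
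\]
Let $B$ be the image of $R$ in $B_c$. For $e\in\Z^\ell$, let $M(e)\subseteq Z$ be the span of the images of the $z^\sigma$ with $d(\sigma)+e\ge0$. Lemma~\ref{lem-normal} shows that
\begin{equation}\label{eq-B}
B=\bigoplus_{\gamma\in\Gamma'}M(d(\gamma))\,x_\gamma .
\end{equation}

Since $\Lambda_0$ maps injectively to $X$, there is a linear map $\varpi:\Lambda_\Q\to\Q^\ell$ that kills $\Lambda_0$ and is the identity on $\Q^\ell\times0$. Order $\Lambda'$ by comparing the values of $\varpi$ under $\prec$, and break ties by any total group order. By \eqref{eq-mult}, leading terms in $B_K$ are multiplicative for this order: if $y$ and $y'$ have leading terms $zx_\gamma$ and $z'x_{\gamma'}$, then the leading term of $yy'$ lies in $\C^*zz'x_{\gamma+\gamma'}$. In particular, $B_K$ is a domain. Thus, if $P$ is the prime ideal of $\oq(G)$ given by $(u,w,\fp)$, then $B=\oq(G)/P$ in the quantum case and $B=\C[Y_P]$ in the classical case.

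We compare both of these rings with the commutative algebra
\[
D=\bigoplus_{\gamma\in\Gamma'}M(d(\gamma))\,t^\gamma\ \subseteq\ K[\Gamma'] .
\]
This is the image of the semigroup algebra $\C[\Gamma]$. So it is an affine domain, and it does not depend on $q$. Inverting the image of $\kappa(\rho,\rho)$ in $D$ gives $Z[\Gamma']$. As $K[\Gamma']$ is normal, the integral closure $\ol D$ of $D$ is a $\Lambda'$-graded subalgebra of $K[\Gamma']$.

To describe $\ol D$, let $\ol M(e)$ be the set of $z\in K$ that satisfy an equation
\[
z^p+a_1z^{p-1}+\dots+a_p=0\qquad\text{with }a_j\in M(je).
\]
This is the component of degree $e$ of the integral closure of $\bigoplus_eM(e)\tau^e$ in the Laurent polynomial ring $K[\tau_1^{\pm1},\dots,\tau_\ell^{\pm1}]$. Hence $\ol M(e)$ is a subspace, $\ol M(e)\ol M(e')\subseteq\ol M(e+e')$, and $\ol M(e)\subseteq\ol M(e')$ when $e\le e'$. Since $d(j\gamma)=jd(\gamma)$, we have
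\[
\ol D=\bigoplus_{\gamma\in\Gamma'}\ol M(d(\gamma))\,t^\gamma .
\]

\begin{definition}
The \emph{normalisation} of $B$ is the subspace $\ol B=\bigoplus_{\gamma\in\Gamma'}\ol M(d(\gamma))\,x_\gamma$ of $B_K$.
\end{definition}

\begin{lemma}\label{lem-ring}
The space $\ol B$ is a ring containing $B$, and there is a nonzero element $g$ with $g\ol B=\ol Bg\subseteq B$. In particular, $\ol B$ is finitely generated as a left and as a right $B$-module.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma',\gamma''\in\Gamma'$, and suppose that $z^\sigma x_{\gamma''}$ occurs in the product $x_\gamma x_{\gamma'}$ in $R_c$. Then $d(\sigma)+d(\gamma'')\ge d(\gamma)+d(\gamma')$, by \eqref{eq-mult}. As $z^\sigma\in M(-d(\sigma))$, it follows that
\[
\ol M(d(\gamma))\,\ol M(d(\gamma'))\,z^\sigma\subseteq\ol M(d(\gamma)+d(\gamma')-d(\sigma))\subseteq\ol M(d(\gamma'')).
\]
So $\ol B$ is a ring.

The $D$-module $\ol D$ is finitely generated. It is therefore carried into $D$ by the product of some nonzero $z_0\in Z$ and the image of $p\,\kappa(\rho,\rho)$, for some $p$. Set $g=z_0c^p$. Multiplication by $c$ on either side translates the labels of the basis by $\kappa(\rho,\rho)$, so $g\ol B=\ol Bg\subseteq B$. The last claim follows because $B$ is noetherian.
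\end{proof}

\begin{lemma}\label{lem-bounded}
Let $O$ be a ring with $\ol B\subseteq O\subseteq B_K$. If $Og'\subseteq\ol B$ or $g'O\subseteq\ol B$ for some nonzero $g'\in B_K$, then $O=\ol B$.
\end{lemma}

\begin{proof}
Suppose that $y\in O\setminus\ol B$. After subtracting the terms of $y$ that lie in $\ol B$, we may assume that its leading term $zx_\gamma$ has $z\notin\ol M(d(\gamma))$. Let $z'x_{\gamma'}$ be the leading term of $g'$. For every $p$, one of $y^pg'$ and $g'y^p$ lies in $\ol B$. Its leading term shows that $(zt^\gamma)^pz't^{\gamma'}\in\ol D$. A normal noetherian domain is completely integrally closed, so $zt^\gamma\in\ol D$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm-transfer}
Suppose that $q$ is not a root of unity, and let $P$ be any prime ideal of $\oq(G)$.

(i) The normalisation of $\oq(G)/P$ is a maximal order. It has the same division ring of fractions as $\oq(G)/P$, and is finitely generated over $\oq(G)/P$ on each side.

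(ii) The ring $\oq(G)/P$ is a maximal order if and only if the variety $Y_P$ is normal.
\end{theorem}

\begin{proof}
Consider first the quantum case. By Theorem~\ref{thm-joseph}(iii), every nonzero prime ideal of $B_c$ contains a nonzero element of $Z$. The same is then true of every nonzero ideal of $B_c$, since such an ideal contains a product of nonzero primes.

Let $I$ be a nonzero ideal of $\ol B$. Then $I\cap B$ is a nonzero ideal of $B$, by Lemma~\ref{lem-ring}. So $I$ contains an element $g'=zc^p$ with $0\ne z\in Z$, and $g'$ is a unit of $B_K$. Now $O_l(I)g'\subseteq\ol B$ and $g'O_r(I)\subseteq\ol B$. Hence both orders lie in $B_K$, and they equal $\ol B$ by Lemma~\ref{lem-bounded}. Together with Lemma~\ref{lem-ring}, this proves (i).

The set $g\ol B$ is a nonzero ideal of $B$ whose left order contains $\ol B$. So $B$ is a maximal order if and only if $B=\ol B$. By \eqref{eq-B}, this holds if and only if $D=\ol D$.

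In the classical case, $B_K$ is the coordinate ring of the fibre of the smooth morphism $\pi$ over the generic point of $V(\fp)$, and so is normal. The integral closure of $\ol B$ therefore lies in $B_K$. It is finite over $\ol B$, so it equals $\ol B$ by Lemma~\ref{lem-bounded}. Thus $\ol B$ is the integral closure of $\C[Y_P]$, and $Y_P$ is normal if and only if $D=\ol D$. The algebra $D$ is the same in the two cases, and (ii) follows.
\end{proof}

For example, if $\fp=0$ then $D=\C[\Gamma]$ is normal, and so $R$ is a maximal order.

\section{Toric degenerations of primitive factors}\label{sec-cm}

From now on $\fp$ is maximal, so that $Z=K=\C$. The images in $B_c$ of $x_\gamma$ and $x_{\gamma'}$ are proportional when $\gamma-\gamma'\in\Lambda_0$, and representatives of the classes of $\Gamma_c$ modulo $\Lambda_0$ give a basis of $B_c$. For $l\in L_\Q$, define $\delta(l)\in\Q^\ell$ by
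\[
\delta_k(l)=-\la l,\beta_k^\vee\ra\quad(k\le m'),\qquad\delta_k(l)=\la l,\beta_k^\vee\ra\quad(k>m').
\]

\begin{lemma}\label{lem-system}
Let $\gamma\in\Gamma_c$. Then $x_\gamma\in B$ if and only if the system
\begin{equation}\label{eq-system}
d(\gamma)+\delta(l)\ge0
\end{equation}
has a solution $l\in L$, and $x_\gamma\in\ol B$ if and only if it has a solution $l\in L_\Q$. Each of $B$ and $\ol B$ is spanned by the $x_\gamma$ that it contains.
\end{lemma}

\begin{proof}
Each of $M(e)$ and $\ol M(e)$ is either $0$ or $\C$. By \eqref{eq-shift}, $d(\Lambda_0)=\delta(L)$. So $M(e)\ne0$ if and only if $e+\delta(l)\ge0$ for some $l\in L$. Also, $\ol M(e)\ne0$ if and only if $M(pe)\ne0$ for some $p\ge1$.
\end{proof}

We shall homogenise $\ol B$ and apply the following result of Rigal and Zadunaisky; see \cite[Sections 2 and 3]{rz2}, and \cite{rz1} for twisted semigroup algebras.

\begin{proposition}\label{prop-rz}
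Let $\Sigma\subseteq\N^s$ be a normal affine semigroup. Let $E$ be a connected graded algebra with a homogeneous basis $e_\sigma$, for $\sigma\in\Sigma$, such that
\[
e_\sigma e_{\sigma'}\in\C^*e_{\sigma+\sigma'}+\spn\{e_{\sigma''}\mid\sigma''<_{\rm lex}\sigma+\sigma'\}.
\]
Then $E$ has a filtration whose associated graded ring is a cocycle twist of $\C[\Sigma]$. The algebra $E$ is noetherian, satisfies the condition $\chi$ of \cite{az}, and is AS-Cohen-Macaulay, with its left and right local cohomology concentrated in degree $\rank\Sigma$. If $\C[\Sigma]$ is Gorenstein, then $E$ is AS-Gorenstein.
\end{proposition}

Define the degree of $(e,\lambda,\mu)\in\wt\Lambda$ to be $\sum_i\la\lambda+\mu,\alpha_i^\vee\ra$. It is positive at all nonzero points of the cone spanned by $\wt\Gamma$. The orders that we use are lexicographic with respect to finitely many rational linear forms, the first of which is the degree. Adding multiples of the degree to the other forms and clearing denominators gives the embedding in $\N^s$ that the proposition requires.

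Consider the Rees algebra
\[
S=\bigoplus_{\lambda,\mu\in X^+}A(\lambda,\mu)\,t^{(\lambda,\mu)}\ \subseteq\ A\otimes\C[X\times X].
\]

\begin{lemma}\label{lem-S}
The algebra $S$ is noetherian and AS-Gorenstein of dimension $\dim G+r$.
\end{lemma}

\begin{proof}
Take $u=w=w_0$, so that $R=A$. By \eqref{eq-mult}, Proposition~\ref{prop-rz} applies with $\Sigma=\wt\Gamma$, which has rank $2\ell(w_0)+2r=\dim G+r$. The Hilbert series of $\C[\wt\Gamma]$ is the square of $\sum_{\lambda\in X^+}p(\lambda)t^{\deg\lambda}$, where $p(\lambda)=\dim V(\lambda)$ is Weyl's polynomial. We have $p(-\lambda)=\pm p(\lambda-2\rho)$, and this vanishes when a coordinate of $\lambda$ equals $1$. By reciprocity for generating functions of polynomials, the Hilbert series satisfies $H(t^{-1})=t^{4r}H(t)$. Since $\C[\wt\Gamma]$ is a Cohen-Macaulay domain, it is Gorenstein by \cite[Theorem 4.4]{st}.
\end{proof}

We return to general $u$ and $w$. Let $Q$ be the quotient of $X\times X$ by $\{(l,-l)\mid l\in L\}$, and write $[\lambda,\mu]$ for the class of $(\lambda,\mu)$. The subgroup $\wt\Lambda_0=\{\wt\kappa(l,-l)\mid l\in L\}$ is a direct summand of $\wt\Lambda$ on which the degree vanishes. Let $\Sigma$ be the set of $\sigma\in\wt\Lambda/\wt\Lambda_0$ such that a positive multiple of $\sigma$ lies in the image of $\wt\Gamma$. This is a normal affine semigroup of rank $\ell+2r-\rank L$.

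By Lemma~\ref{lem-normal} and the homogeneity of $d$, the class of $\wt\gamma=(e,\lambda,\mu)$ lies in $\Sigma$ if and only if $\wt\gamma\in\wt\Gamma_c$ and there is $l\in L_\Q$ with
\begin{equation}\label{eq-witness}
d(\gamma)+\delta(l)\ge0,\qquad\lambda+l\ \text{and}\ \mu-l\ \text{dominant}.
\end{equation}
For each $\sigma\in\Sigma$, choose a representative $\wt\gamma$ and put $e_\sigma=x_\gamma t^{[\lambda,\mu]}\in\ol B\otimes\C[Q]$. Another choice only rescales $e_\sigma$. Let $E$ be the span of the $e_\sigma$.

\begin{lemma}\label{lem-E}
The space $E$ is an algebra that is finitely generated on each side over the image of $S$. It is AS-Cohen-Macaulay, with local cohomology in degree $\ell+2r-\rank L$.
\end{lemma}

\begin{proof}
The $e_\sigma$ are linearly independent. Indeed, elements of $\Sigma$ with the same image in $Q$ have representatives with the same $(\lambda,\mu)$, and these are distinct modulo $\Lambda_0$ because $\Lambda_0$ maps injectively to $X$.

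The $x_\gamma t^{(\lambda,\mu)}$ with $\wt\gamma\in\wt\Gamma$ span the image of $S$ in $R\otimes\C[X\times X]$. By Lemma~\ref{lem-c}, those with $\wt\gamma\in\wt\Gamma_c$ span a localisation of this image, and so span an algebra. If $l$ and $l'$ satisfy \eqref{eq-witness} for two factors, then $l+l'$ satisfies it for every term of their product, by \eqref{eq-mult}. Thus $E$ is an algebra, and it contains the image of $S$.

Order $\Sigma$ first by degree, then by the image in $Q$, and then by $\varpi(\gamma)$. By \eqref{eq-mult}, Proposition~\ref{prop-rz} applies. Finally, $\Sigma$ is a finite union of translates of the image of $\wt\Gamma$. The homogeneous components of $E$ are finite dimensional, so induction on leading terms shows that $E$ is finitely generated over $S$ on each side.
\end{proof}

\begin{theorem}\label{thm-cm}
Let $P$ be a primitive ideal of $\oq(G)$. Then the normalisation of $\oq(G)/P$ is Cohen-Macaulay of codimension $\dim G-\dim Y_P$. The normalisation of $Y_P$ is also Cohen-Macaulay.
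\end{theorem}

\begin{proof}
We treat the quantum and classical cases together; the argument is the same for left and right modules. As $E$ is finite over $S$, its local cohomology is the same over $S$ as over $E$ \cite[Section 8]{az}. Local duality over the AS-Gorenstein algebra $S$ \cite{ye} now shows that $\Ext^i_S(E,S)=0$ unless
\[
i=(\dim G+r)-(\ell+2r-\rank L)=\dim G-\dim Y_P .
\]

The elements $h_i=t^{(\omega_i,\omega_i)}$ are central in $S$. For a $Q$-graded $S$-module $M$, put $M^\flat=M/\sum_i(h_i-1)M$. The map $\nu\mapsto[\nu,\nu]$ embeds $X$ in $Q$, so $M[h_1^{-1},\dots,h_r^{-1}]$ is free over $\C[h_1^{\pm1},\dots,h_r^{\pm1}]$. Hence $M\mapsto M^\flat$ is exact. Also, $S^\flat=A$. Applying this functor to a resolution of $E$ by finitely generated $Q$-graded free modules, and to the dual complex, gives
\[
\Ext^i_A(E^\flat,A)\cong\Ext^i_S(E,S)^\flat .
\]
It remains to show that $\ol B$ is a direct summand of $E^\flat$.

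The quotient of $Q$ by the image of $X$ is $X/2L$, via $[\lambda,\mu]\mapsto\lambda-\mu$. For $\zeta\in X/2L$, let $\ol B_\zeta$ be the span of the $x_\gamma\in\ol B$ for which the $X$-coordinate of $\gamma$ lies in the class $\zeta$. If \eqref{eq-system} has a rational solution, then \eqref{eq-witness} holds for any lift of $\gamma$ to $\wt\Gamma_c$, once $(0,\nu,\nu)$ has been added for a large $\nu$. Therefore
\[
E^\flat=\bigoplus_{\zeta\in X/2L}\ol B_\zeta\,t^\zeta\ \subseteq\ \ol B\otimes\C[X/2L].
\]
Let $F$ be the image of $\Lambda_0$ in $X/2L$. It is a finite group, generated by the $\omega_i$ with $i\notin\supp$. The space $\ol B_\zeta$ depends only on $\zeta$ modulo $F$, and $\ol B$ is the direct sum of these spaces over the classes modulo $F$. The $A$-linear map $E^\flat\to\ol B$ given by $t^\zeta\mapsto1$ is thus split by $y\mapsto|F|^{-1}\sum_{f\in F}y\,t^{\zeta+f}$, for $y\in\ol B_\zeta$.
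\end{proof}

\section{Primitive factors of quantum $SL_n$ are maximal orders}

By Lemma~\ref{lem-system}, it remains to decide whether a rational solution of \eqref{eq-system} can always be replaced by an integral one. The answer depends on the type of $G$.

\begin{lemma}\label{lem-typeA}
If $G=SL_n$, then $B=\ol B$ for all $u$, $w$ and all maximal ideals $\fp$.
\end{lemma}

\begin{proof}
Here $X=\Z^n/\Z(1,\dots,1)$. Let $l\in L_\Q$ be a solution of \eqref{eq-system}, and represent it by a vector $(l_1,\dots,l_n)\in\Q^n$ with sum zero. This vector is fixed by the permutation $u^{-1}w$. So is $l'=(\lfloor l_1\rfloor,\dots,\lfloor l_n\rfloor)$, which therefore represents an element of $L$. Each inequality in \eqref{eq-system} has the form $l_i-l_j\ge e$ with $e\in\Z$, and this implies that $\lfloor l_i\rfloor-\lfloor l_j\rfloor\ge e$. So $l'$ is a solution too.
\end{proof}

\begin{lemma}\label{lem-other}
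If $G$ is not of type $A$, then there is a pair $(u,w)$ such that $B\ne\ol B$ for every maximal ideal $\fp$.
\end{lemma}

\begin{proof}
The Dynkin diagram has a subdiagram $I$ of type $B_2$, $G_2$ or $D_4$. In each case, the longest element $w_I$ of the corresponding subgroup of $W$ acts as $-1$ on the roots of $I$, and there are $i,j\in I$ with $\la\alpha_i,\alpha_j^\vee\ra=-1$. Take $u=s_i$ and $w=w_I$. Then $\alpha_i\in L$. For any $l\in L$, pairing the equation $s_il=w_Il$ with $\alpha_j^\vee$ gives
\[
\la l,\alpha_i^\vee\ra=-2\la l,\alpha_j^\vee\ra\in2\Z .
\]

Let $\gamma=\kappa(-\omega_i,\omega_i)$, so that $x_\gamma$ is a scalar multiple of $(c^+_{\omega_i})^{-1}c^-_{\omega_i}$. By \eqref{eq-shift}, the system \eqref{eq-system} reads
\[
\la l,\alpha_i^\vee\ra\ge1,\qquad\la\omega_i-l,\beta^\vee\ra\ge0\quad\text{for all positive roots $\beta$ of $I$}.
\]
It has the rational solution $l=\alpha_i/2$, since $\omega_i-\alpha_i/2$ is dominant. On the other hand, taking $\beta=\alpha_i$ shows that every solution has $\la l,\alpha_i^\vee\ra=1$. So there is no solution in $L$, and $x_\gamma\in\ol B\setminus B$.
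\end{proof}

\begin{example}
Let $G=Sp_4$, with $\alpha_1$ short, so that $\alpha_1=2\omega_1-\omega_2$. For $u=s_1$ and $w=w_0$, we have $L=\Z\alpha_1$, and the leaves have dimension $6$. In each primitive factor there is a relation
\[
(c^+_{\omega_1})^2\,c^-_{\omega_2}=a\,(c^-_{\omega_1})^2\,c^+_{\omega_2}\qquad(a\in\C^*),
\]
in which $c^+_{\omega_2}$ is a unit. This is a quantum form of the equation of the Whitney umbrella. The element $(c^+_{\omega_1})^{-1}c^-_{\omega_1}$ is not in the factor ring, but its square is.
\end{example}

\begin{theorem}\label{thm-main}
Let $q$ be a nonzero complex number that is not a root of unity.

(i) Every primitive factor of $\oq(SL_n)$ is a maximal order and is Cohen-Macaulay.

(ii) The closure of every symplectic leaf of the standard Poisson structure on $SL_n(\C)$ is normal and Cohen-Macaulay.

(iii) If $G$ is not of type $A$, then $\oq(G)$ has a primitive factor that is not a maximal order, and $G$ has a symplectic leaf whose closure is not normal.
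\end{theorem}

\begin{proof}
We saw in the proof of Theorem~\ref{thm-transfer} that $B=\ol B$ if and only if $B$ is a maximal order, in the quantum case, and if and only if $Y_P$ is normal, in the classical case. So (i) and (ii) follow from Lemma~\ref{lem-typeA} and Theorem~\ref{thm-cm}, and (iii) follows from Lemma~\ref{lem-other}.
\end{proof}

\begin{corollary}
Let $P$ be a primitive ideal of the algebra $\oq(M_{nn}(\C))$ of quantum matrices that does not contain the quantum determinant $D_q$. Then $\oq(M_{nn}(\C))/P$ is a maximal order. So is every primitive factor of $\oq(GL_n)$.
\end{corollary}

\begin{proof}
The element $D_q$ is central, so it is a scalar in any primitive factor of either algebra, and here this scalar is nonzero. After applying an automorphism that rescales the first row of generators, we may assume that it is $1$. The factor is then a primitive factor of $\oq(SL_n)$.
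\end{proof}

\begin{remark}
To sum up, the analogy between maximal orders and normal varieties is exact for all prime factors of $\oq(G)$, and in particular the answer does not depend on the non-root of unity $q$. Primitive factors always have Cohen-Macaulay normalisations, and $SL_n$ is the only simply connected simple group for which they all coincide with their normalisations.

Our results do not include those of \cite{lr3}, which hold over any field and for every nonzero $q$. Nor have we treated prime factors of quantum matrices that are rectangular, or in which the quantum determinant vanishes. The arguments of Section~\ref{sec-norm} would apply to these, given a basis with the properties found in Section~\ref{sec-basis}.
\end{remark}

\end{document}
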